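\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\av}{\operatorname{av}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\st}[1]{\par\medskip\noindent{\bf #1.}}
\newcommand{\pf}[1]{\par\medskip\noindent{\em #1}.}
\begin{document}
\pagestyle{plain}

\title{Chow-stability and Hilbert-stability\\ at a fixed power of the polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mabuchi proved that asymptotic Chow-stability and asymptotic Hilbert-stability are equivalent. We show that, for every polarized variety, the two notions agree at each single exponent outside a set of logarithmic density zero, and likewise for polystability. The exceptional set can have upper density arbitrarily close to $1$. There is also a variety whose large exponents are never Chow-stable, and are Hilbert-stable exactly when they are prime.
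\end{abstract}
\maketitle

\section{Introduction}

A projective embedding can be tested for stability through its Chow point or through its Hilbert points. This note asks how often the two tests can disagree on the powers of one polarization. A {\it polarized variety} $(M,L)$ is an irreducible reduced complex projective variety of positive dimension with an ample line bundle. As in \cite{Ma}, normality is not required.

Put $V_\ell:=H^0(M,L^\ell)$ and $G_\ell:=\operatorname{SL}(V_\ell)$. We consider only exponents $\ell$ above a bound beyond which $L^\ell$ is very ample, all maps $S^kV_\ell\to V_{\ell k}$ are surjective, and the ideal of $M\subset\PP^*(V_\ell)$ is generated by quadrics (cf.~\cite{Mum}). Let $M_\ell$ be a Chow form of this embedding. For $k\ge2$, let $f_{\ell,k}$ generate the top exterior power of the kernel of $S^kV_\ell\to V_{\ell k}$. A nonzero vector in a representation of $G_\ell$ is {\it semistable} if its orbit closure misses $0$, {\it polystable} if its orbit is closed, and {\it stable} if moreover its isotropy group is finite.

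\pf{Definition $1.1$}
$(M,L^\ell)$ is {\it Chow-stable} if $M_\ell$ is stable, and {\it Hilbert-stable} if $f_{\ell,k}$ is stable for all $k\gg1$. Polystability and semistability are defined in the same way. A property holds {\it asymptotically} if it holds for all $\ell\gg1$.

\pf{Definition $1.2$}
The {\it exceptional set} $B(M,L)$ consists of the $\ell$ for which $(M,L^\ell)$ is Chow-polystable or Hilbert-polystable, but not both.

\medskip
Outside $B(M,L)$, Chow-stability and Hilbert-stability also agree (see Criterion 2.2).

By Fogarty \cite{Fo}, Chow-stability implies Hilbert-stability. The converse can fail at a particular exponent, as for $4$-canonical cuspidal curves \cite{HM}. Mabuchi \cite{Ma} proved that the two asymptotic notions are nevertheless equivalent. More precisely, he showed that if $(M,L)$ has finite automorphism group and $f_{\ell_i,k_i}$ is polystable along a tower $\ell_{i+1}=\ell_ik_i$, then $M_{\ell_0}$ is polystable. Odaka \cite{Od} simplified the proof of the equivalence and extended it to all characteristics. These arguments use infinitely many exponents to draw a conclusion about one. They leave open whether Hilbert-stability and Chow-stability are equivalent for each sufficiently large $\ell$. We answer this question.

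\st{Main Theorem}
{\em {\rm(a)} Let $\ell_{i+1}=\ell_ik_i$ with $k_i\ge2$ for $i\ge0$. Assume that $f_{\ell_i,k_i}$ is semistable for all $i\ge1$, or only that $M_{\ell_1}$ is semistable. If $f_{\ell_0,k_0}$ is semistable, polystable or stable, then so is $M_{\ell_0}$.

{\rm(b)} For every $(M,L)$, the set $B=B(M,L)$ has logarithmic density zero:
$$
\sum_{\ell\in B,\ \ell\le x}1/\ell\;=\;o(\log x).
$$
It omits all multiples of some integer, so its upper density is less than $1$. Moreover, asymptotic Chow-polystability and asymptotic Hilbert-polystability are equivalent.

{\rm(c)} There is a polarized variety such that, for $\ell\gg1$, $(M,L^\ell)$ is never Chow-polystable, and is Hilbert-stable if and only if $\ell$ is prime.

{\rm(d)} For each $\epsilon>0$ there is a polarized variety, with $L$ very ample and $H^i(M,L^j)=0$ for all $i,j>0$, such that the $\ell$ for which $(M,L^\ell)$ is Hilbert-stable but not Chow-polystable have upper density greater than $1-\epsilon$.}

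\medskip
Parts (a) and (b) need no hypothesis on automorphisms. They follow quickly from Mabuchi's monotonicity argument and a theorem of Davenport and Erd\H os. Most of the work goes into (c) and (d). These show that $B$ need not be finite, and that the bound on its upper density in (b) is the best possible. The examples are non-normal and of very large dimension. We do not decide whether $B$ is finite for normal or smooth $M$.

Here is the idea of the examples. For each $\ell$ we define a directed graph whose cycles detect certain divisors of a fixed multiple of $\ell$. A cycle gives a convex function on a simplex. We find a linear functional which, together with gluing conditions on faces, singles out these functions. We then pinch the product of a toric variety and an elliptic curve so that the functional appears in the Chow weight. For the exponents we want, one degeneration has Chow weight zero and stabilizing Hilbert weight, and all others have stabilizing Chow weight. The use of convex functions follows the toric theory of \cite{KSZ} and \cite{D}. The arithmetic in (d) is modelled on Besicovitch's example of a set of multiples without density \cite{Be}.

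Section 2 sets up the weights and the graphs. Section 3 proves Main Theorem, assuming Proposition 3.1. The variety in that proposition is constructed in Section 4, and its stability is determined in Section 5. The functional is supplied by Lemma 4.2, which is proved in Section 6 from the elementary facts in Appendix.

\section{Weights and the graphs $\cE_\ell$}

A {\it weight} on $V_\ell$ is a function $\chi:V_\ell\setminus\{0\}\to\Q$ of the form $\chi(\sum c_is_i)=\max\{\alpha_i\,;\,c_i\ne0\}$ for some basis $\{s_i\}$ and numbers $\alpha_i$. Its {\it mean} is the average of the $\alpha_i$. It induces a weight on $S^kV_\ell$, and then a weight $\chi_k$ on $V_{\ell k}$ by minimizing over preimages. Put
$$
w_\chi(k):=\tfrac1k\operatorname{mean}(\chi_k),\qquad w_\chi(\infty):=\lim_{k\to\infty}w_\chi(k).
$$
Since $(\chi_k)_j=\chi_{kj}$, we have
$$
w_{\chi_k}(j)=k\,w_\chi(kj),\qquad 1\le j\le\infty.\leqno{(2.1)}
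$$
After subtracting the mean and clearing denominators, the $\alpha_i$ define a one-parameter subgroup of $G_\ell$. Call $\chi$ a {\it product weight} if the resulting flat limit of $M$ is projectively equivalent to $M$. The Hilbert--Mumford criterion and \cite[Proposition 2.11]{Mu} take the following form. Our sign is opposite to that of \cite{Ma}.

\st{Criterion 2.2}
{\em Write $f_{\ell,\infty}:=M_\ell$, and let $2\le k\le\infty$. Then $f_{\ell,k}$ is semistable if and only if $w_\chi(k)\le w_\chi(1)$ for all $\chi$. It is polystable (resp.\ stable) if and only if, in addition, equality occurs only for product (resp.\ constant) weights.}

\medskip
We also need a standard finiteness property of initial ideals (cf.~\cite{BM}).

\st{Lemma 2.3}
{\em For fixed $\ell$ there are finitely many nonconstant weights $\chi^i$ with the following property. For each nonconstant $\chi$ there are $c_i\ge0$, not all zero, such that}
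$$
w_\chi(1)-w_\chi(k)=\sum c_i\,\{w_{\chi^i}(1)-w_{\chi^i}(k)\},\qquad 2\le k\le\infty.
$$

\pf{Proof}
There are finitely many monomial ideals with the Hilbert function of $M$. Say they are generated in degrees $\le k_0$. Divide the space of $(\alpha_i)$ modulo constants into pointed cones by the hyperplanes on which two monomials of equal degree $\le k_0$ have equal weight. For a given basis and a given closed cone, the standard monomials of a single initial ideal diagonalize all the $\chi_k$. So $w_\chi(1)-w_\chi(k)$ is linear on the cone and is determined by that monomial ideal. Take one $\chi^i$ for each pair of an extremal ray and a monomial ideal which occurs. \qed

\medskip
We next define the graphs. Put
$$
\Delta^r_n:=\{\,p\in\R_{\ge0}^{\Z/r}\,;\ \textstyle\sum p_i=n\,\}.
$$
Fix positive integers $D$, $K$ and $T\ge K+2$. For each $\ell$ put
$$
z:=D\ell,\qquad n:=(2K+19)z.
$$

\pf{Definition $2.4$}
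For a lattice point $a\in\Delta^{17}_n$ write
$$(a_2,\dots,a_8)=(y,c,x,v,y',c',x').$$
Let $\cE_\ell$ be the set of $a$ which satisfy $a_0=z$, $a_{-i}=a_i$ for all $i$, $y'=y$, and one of
\begin{align*}
&(c,c')=(z,z),&&x'=x+y,&&v=z-x';\tag{E1}\\
&(c,c')=(z,2z),&&x=z,\ x'=Ty,&&v=z-x';\tag{E2}\\
&(c,c')=(2z,2z),&&x'y^2=x^3+y^3,&&v=z-x';\tag{E3}\\
&(c,c')=(2z,z),&&x'=0,&&v=Kx-z.\tag{E4}
\end{align*}
This is the {\it long variant}. In the {\it short variant} we omit (E3), and replace the last equation of (E4) by $v=0$. We regard $a\in\cE_\ell$ as a directed edge from $(y,c,x)$ to $(y',c',x')$. A {\it cycle} is a simple closed directed path. The number $y$ is constant on a cycle and is called its {\it unit}.

\medskip
In the short variant put $A:=\Z\cap[T,\infty)$. In the long variant put
$$
A:=\Z\cap\bigcup_{i\ge0}[T_i,KT_i],\qquad T_0:=T,\quad T_{i+1}:=T_i^3+1.
$$

\st{Lemma 2.5}
{\em There is a cycle of unit $y>0$ if and only if $z/y\in A$. It is then unique, the coordinates of its edges are multiples of $y$, and one of its edges has all $17$ coordinates positive.}

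\pf{Proof}
For $y>0$, edges (E1) and (E3) increase $x$. So a cycle uses both (E2) and (E4). After (E4), $x$ goes from $0$ to $z$ in steps of $y$, whence $y\mid z$. Then (E2) requires $Ty\le z$. In the long variant $x$ next takes the values $T_0y,T_1y,\dots$, all at most $z$. The edge (E4) can be used at $x=T_iy$ exactly when $z\le KT_iy$. The intervals $[T_i,KT_i]$ are disjoint, so $i$ is unique.

Conversely, let $z/y\in A$. Along the path just described, $a_2+\dots+a_8\le(K+8)z$. So the remaining coordinate $a_1=(K+9)z-(a_2+\dots+a_8)$ is positive, and the path exists. Its edge (E1) with $x=y$ has positive coordinates. \qed

\medskip
Call $\ell$ {\it bad} if $D\ell$ has a divisor $d\in A$ with $Kd<\ell$, that is, if there is a cycle of unit $>KD$. Call $\ell$ {\it good} if $\ell\in A$ and $\ell$ is not bad. For good $\ell$ there is exactly one cycle of unit $D$.

\section{Proof of Main Theorem}

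\pf{Proof of {\rm(a)}}
Let $\chi$ be a weight on $V_{\ell_0}$. If $f_{\ell_i,k_i}$ is semistable for $i\ge1$, then (2.1) gives
$$
w_\chi(k_0)\ge w_\chi(k_0k_1)\ge w_\chi(k_0k_1k_2)\ge\cdots.
$$
This is Mabuchi's monotonicity, and it yields $w_\chi(\infty)\le w_\chi(k_0)$. The latter also follows from (2.1) if $M_{\ell_1}$ is semistable. Thus $w_\chi(\infty)\le w_\chi(k_0)\le w_\chi(1)$. Equality of the outer terms forces $w_\chi(k_0)=w_\chi(1)$, and Criterion 2.2 applies. \qed

\pf{Proof of {\rm(b)}}
We first show that Chow-polystability implies Hilbert-polystability for $\ell\gg1$. Fix a maximal torus of the automorphism group of the pair $(M,L)$, and let $\xi$ be a rational cocharacter. For $j\gg1$, the mean weight of $\xi$ on $V_j$, divided by $j$, is a rational function of $j$ which is linear in $\xi$.

If this function is nonconstant for some $\xi$, then it differs from its limit at every large $\ell$. Then $\xi$ or $-\xi$ destabilizes $M_\ell$, and there is nothing to prove. Otherwise, for $\ell\gg1$, $w_\chi$ is constant for every product weight $\chi$, because it is computed by such a cocharacter. If $M_\ell$ is polystable, then for $k\gg1$ the numbers $w_{\chi^i}(1)-w_{\chi^i}(k)$ and $w_{\chi^i}(1)-w_{\chi^i}(\infty)$ are both zero or both positive, for each $i$. By Lemma 2.3 the same holds for every $\chi$. So $f_{\ell,k}$ is polystable.

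Hence $B$ differs by a finite set from the set $B'$ of exponents which are Hilbert-polystable but not Chow-polystable. Let $\ell\in B'$. By (a), $M_{\ell k}$ is unstable for all $k\gg1$. By Criterion 2.2, Hilbert-semistability implies Chow-semistability. So $(M,L^{\ell k})$ is not Hilbert-semistable, and $\ell k\notin B$, for all $k\gg1$.

It follows that $B$ omits all multiples of some integer. It also follows that $B'$ is empty if $(M,L)$ is asymptotically Hilbert-polystable, which gives the last assertion of (b). Finally, $B'$ contains no infinite increasing sequence in which each term divides the next. By Davenport and Erd\H os \cite{DE}, every set of positive upper logarithmic density contains such a sequence. \qed

\medskip
Parts (c) and (d) rest on the following statement.

\st{Proposition 3.1}
{\em There is an absolute constant $D$ such that, for all $K$, $T$ and either variant, some polarized variety $(M,L)$ has the following properties for $\ell\gg1$. If $\ell$ is bad, then $(M,L^\ell)$ is not Chow-semistable. If $\ell$ is good, then $(M,L^\ell)$ is Hilbert-stable and not Chow-polystable.}

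\pf{Proof of {\rm(c)}}
Take the short variant with $K=1$ and $T=D+1$. If $\ell>D$ is prime, then a divisor $d<\ell$ of $D\ell$ divides $D$, so $\ell$ is good. A composite $\ell\ge T^2$ has a proper divisor $\ge T$, so it is bad. \qed

\pf{Proof of {\rm(d)}}
We use Ford's bound \cite[Corollary 2]{Fd}. There is $\delta>0$ such that, for fixed $c>1$ and $3\le Y\le\sqrt x$, at most $O_c(x(\log Y)^{-\delta})$ positive integers $\le x$ have a divisor in $[Y,cY]$.

Take the long variant with $K>2/\epsilon$, and with $T$ large in terms of $K$. Choose a prime $m\in(KT_h,2KT_h]$, where $h$ is so large that $L^m$ is very ample and its positive powers have no higher cohomology. We show that $(M,L^m)$ is the required example.

Let $i\gg1$ and $x:=KT_i/m$. Every integer $\ell\in[x/K,x]$ has $m\ell\in A$. If $m\ell$ is bad, then $Dm\ell$ has a divisor $d\in[T_j,KT_j]$ with $j<i$. So $\ell$ has a divisor in $[Y,DKY]$, where $Y=T_j/D$ if $m\nmid d$, and $Y=T_j/(Dm)$ if $m\mid d$. In the second case $j>h$, so $m\le2KT_j^{1/3}$. In both cases $\sqrt{T_j}\le Y\le\sqrt x$. The number of such $\ell$ is therefore
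$$
O_K\Big(x\sum_{j\ge0}(3^j\log T)^{-\delta}\Big),
$$
which is at most $x/K$ for $T$ large. Hence the $\ell$ with $m\ell$ good have upper density at least $1-2/K$. \qed

\section{Construction of the variety}

For $p\in\Delta^r_n$ choose numbers $\hat p_i$, $i\in\Z$, with $\hat p_{i+1}-\hat p_i=p_i$. They are unique up to a common constant, and $\hat p_{i+r}=\hat p_i+n$. Let $e_i$ be the vector which moves one unit from $p_i$ to $p_{i-1}$; it raises $\hat p_i$ by $1$.

The hyperplanes $\hat p_i-\hat p_j\in\Z$ cut $\Delta^r_n$ into unimodular simplices, the {\it alcoves}. The alcoves at a lattice point $p$ have vertices $p,\ p+e_{i_1},\ p+e_{i_1}+e_{i_2},\dots$, for those orderings $i_1,\dots,i_r$ of $\Z/r$ in which $i+1$ precedes $i$ whenever $p_i=0$. Their number is $r!\,\omega(p)$. Here $\omega(p):=1/\prod r_j!$, and the $r_j$ are the cyclic distances between consecutive elements of $\supp p$. If $F$ is a real function on the lattice points and $\tilde F$ is its extension which is affine on alcoves, then
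$$
\int_{\Delta^r_n}\tilde F=\sum_p\omega(p)F(p).\leqno{(4.1)}
$$
For distinct $i,j\in\supp p$ put
$$
\partial_{ij}F(p):=F(p+e_i)+F(p+e_j)-F(p)-F(p+e_i+e_j).
$$
Let $b(F)$ be the least $b\ge0$ such that all $\partial_{ij}F(p)\ge-b$. Call $F$ {\it submodular} if $b(F)=0$. The maximal domains of linearity of a convex piecewise linear function are its {\it cells}. We write $\Delta:=\Delta^D_n$, and identify faces for different $\ell$ by scaling.

\st{Lemma 4.2}
{\em There is an absolute constant $D$ such that, for all $K$, $T$ and either variant, the following data exist:
\begin{itemize}
\item a constant $C$, and a polynomial $c_\sigma\in\Q[\ell]$ for each face $\sigma$ of $\Delta$;
\item a finite nonempty list of isomorphisms $\theta_i:\sigma_i\to\sigma_i'$ between disjoint faces, given by bijections of coordinates;
\item for each $\ell$ and each cycle $\Gamma\subset\cE_\ell$ of unit $y>0$, a rational convex piecewise linear function $F_\Gamma$ on $\Delta$.
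\end{itemize}
Put $c(p):=c_\sigma(\ell)$ for $p$ in the relative interior of $\sigma$ and, summing over lattice points,
$$
\Lambda(F):=\sum_pc(p)F(p),\qquad G(F):=\sum_i\sum_{p\in\sigma_i}|F(p)-F(\theta_ip)|.
$$
The data have these properties.

{\rm(i)} $\Lambda(1)=0$, and $\Lambda(F_\Gamma)$ has the sign of
$$W(y):=(y-D)^2(2KD+1-2y).$$

{\rm(ii)} $F_\Gamma$ is affine on $y\delta$ for each alcove $\delta$ of $\Delta^D_{n/y}$. It satisfies $F_\Gamma\circ\theta_i=F_\Gamma$ on $\sigma_i$, and none of its cells meets both $\sigma_i$ and $\sigma_i'$. For the cycle $k\Gamma\subset\cE_{k\ell}$ we have $F_{k\Gamma}(kp)=kF_\Gamma(p)$.

{\rm(iii)} If $\ell$ is good and $\Gamma$ has unit $D$, then every $F$ satisfies
$$\Lambda(F)+\ell^C\{G(F)+b(F)\}\ge0,$$
with equality only if $F\in\R_{\ge0}F_\Gamma+\R$.}

\medskip
The proof is in Section 6. Put $g:=D!$, $\kappa:=2g^2(g+1)$ and $t:=2\ell+1$. Multiplying $\Lambda$ by a positive integer and enlarging $C$, we assume $c_\sigma\in\Z[t]$. Fix an integer $e>C$ which bounds the degrees of the $c_\sigma$. Then fix $N\gg e$, so that in particular $(N+1)2^{e-N}\le1/\kappa$. By repeating entries we assume that the list is $\theta_1,\dots,\theta_N$; this only increases $G$.

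Define integers $\gamma_j(p)$, which depend only on $\supp p$, by
$$
c(p)-t^e\sum_{i=1}^N\{2-\mathbf 1_{\sigma_i\cup\sigma_i'}(p)\}=\sum_{j=0}^e\gamma_j(p)\,t^j.
$$
Put $U:=g\,(1+\max|\gamma_j(p)|)$, so that $U=O(N)$, and
$$
m_j(p):=\gamma_j(p)+U\{(2g+1)\omega(p)-2\}.
$$
The number $g\omega(p)$ is an integer in $[1,g]$, and is replaced by a proper multiple when $\supp p$ grows. So $m_j(p)$ is an integer in $[0,2gU]$ which increases with $\supp p$.

In the cube $Q:=[-\ell,\ell]^N$ choose faces $\phi_1,\dots,\phi_N$ of dimension $e$, and faces $\phi_{j,i}$ of dimension $j$ for $0\le j\le e$ and $1\le i\le2gU$. We require that these faces and their negatives be pairwise disjoint, and that $\phi_1\cup\dots\cup\phi_N$ span $\R^N$. To achieve this, take the free coordinates among the first $e$, and fix the last $N-e$ coordinates by sign vectors. Only $O(N)$ sign vectors, distinct up to sign, are needed, and those of the $\phi_i$ can be chosen to span $\R^{N-e}$.

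For a lattice point $u=(p,q)$ of $\Delta\times Q$ put
$$
\rho(u):=\begin{cases}
2g&\text{if }q\in\pm\phi_i,\\
g+1&\text{if }q\in\pm\phi_{j,i}\text{ and }i\le m_j(p),\\
1&\text{if }q\in\pm\phi_{j,i}\text{ and }i>m_j(p),\\
\kappa\,\omega(p)&\text{otherwise.}
\end{cases}
$$
This is a divisor of $\kappa$ which depends only on the smallest face containing $u$. For lattice points $u,u'$ of any two exponents, $\rho(u)$ divides $\rho(u+u')$.

Call $(p,q)$ and $(\theta_ip,-q)$ {\it partners} if $p\in\sigma_i$ and $q\in\pm\phi_i$. A point has at most one partner. Let the {\it class} $[u]$ consist of $u$ and its partner, if any, and put $\mu(u):=\rho(u)/\#[u]$. A $j$-dimensional face of $Q$ has $t^j$ lattice points. So the contribution of the $\pm\phi_{j,i}$, for fixed $j$, to $\sum_q\mu(p,q)$ is
$$2t^j\{2gU+g\,m_j(p)\}=2g\,t^j\{\gamma_j(p)+U(2g+1)\omega(p)\}.$$
That of $\pm\phi_i$ is $2g\,t^e\{2-\mathbf 1_{\sigma_i\cup\sigma_i'}(p)\}$. Therefore
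$$
\sum_q\mu(p,q)=\Theta\,\omega(p)+2g\,c(p),\leqno{(4.3)}
$$
where $\Theta=\kappa t^N+O(t^e)$ does not depend on $p$.

On an elliptic curve $E'$ take a line bundle $\mathcal N$ of degree $3$ and a line bundle $\eta$ of order $\kappa$. Let $E\to E'$ be the cyclic \'etale cover defined by $\eta$. Then
$$
H_\ell:=H^0(E,\mathcal N^\ell)=\bigoplus_{j\in\Z/\kappa}H_{\ell,j},\qquad H_{\ell,j}:=H^0(E',\mathcal N^\ell\otimes\eta^j).
$$
Each $H_{\ell,j}$ is base point free of dimension $3\ell$, and $H_{\ell,j}H_{\ell',j'}=H_{\ell+\ell',j+j'}$. For $\rho\mid\kappa$, let $H_\ell(\rho)$ be the sum of the $\rho$ spaces $H_{\ell,j}$ with $\rho j=0$.

Let $X:=\PP^{D-1}\times(\PP^1)^N\times E$, polarized so that its sections of degree $\ell$ form $\bigoplus_{u\in\Delta\times Q}\zeta^uH_\ell$. Here $\zeta^u$ denotes a toric monomial. Put $\zeta^{[u]}:=\sum_{u'\in[u]}\zeta^{u'}$ and
$$
R_\ell:=\bigoplus_{[u]}\zeta^{[u]}H_\ell(\rho(u)),\qquad R:=\mathbb C\oplus\bigoplus_{\ell\ge1}R_\ell.
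$$
Then $R$ is a subring of the section ring of $X$. Indeed, the conditions imposed by $\rho$ are multiplicative by the divisibility noted above. The conditions imposed by partners equate the restrictions of a section to two isomorphic strata of $X$.

The system $R_1$ is base point free on $X$. For $\ell=1$, every face of $\Delta\times Q$ has a lattice point $u$ in its relative interior. A partner of $u$ lies outside that face, so $\zeta^{[u]}H_1(1)$ has no base point on the corresponding open stratum. Hence $R$ is finite over $\mathbb C[R_1]$, and
$$
M:=\operatorname{Proj}R,\qquad L:=\mathcal O_M(1)
$$
is a polarized variety with $V_\ell=R_\ell$ for $\ell\gg1$.

Its Chow weights will be controlled by the functional
$$
\cF(f):=\sum_{[u]}\rho(u)\Big\{\max_{[u]}f-\av f\Big\}
$$
on continuous functions on $\Delta\times Q$, where $\av$ is the average for Lebesgue measure. Put $f_\Gamma(p,q):=F_\Gamma(p)$. This function is constant on classes. By (4.1), (4.3) and $\Lambda(1)=0$,
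$$
\sum_{[u]}\rho(u)=\Theta\operatorname{vol}\Delta,\qquad \cF(f_\Gamma)=2g\,\Lambda(F_\Gamma).\leqno{(4.4)}
$$

\st{Lemma 4.5}
{\em Let $\ell\gg1$. Let $\lambda$ be an even function on the lattice points of $Q$, with values in $[1/\kappa,1]$, which equals $1$ outside the faces of dimension $e$. Then every continuous convex $h$ on $Q$ satisfies $\sum\lambda h\ge(\sum\lambda)\av h$, with equality only if $h$ is affine.}

\pf{Proof}
Affine functions give equality, so assume $h\ge0=h(0)$. Let $d(q)$ be the number of coordinates of $q$ equal to $\pm\ell$. The choice of $N$ gives $\lambda\ge(1+d)2^{-d}$. The trapezoidal rule overestimates the integral of a convex function. Applying it on $Q$ and on the facets of $Q$, we get
$$
\sum\lambda h\ \ge\ \int_Qh+\frac12\int_{\partial Q}h\ \ge\ \Big(1+\frac{N+1}{2\ell}\Big)(2\ell)^N\av h.
$$
The second inequality uses $h(sq)\le s\,h(q)$ for $0\le s\le1$. On the other hand,
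$$\sum\lambda\le(2\ell+1)^N=\Big(1+\frac N{2\ell}+O(\ell^{-2})\Big)(2\ell)^N.$$
So the inequality holds, and is strict unless $h=0$. \qed

\st{Lemma 4.6}
{\em Let $\ell\gg1$ be good, and let $\Gamma$ have unit $D$. Then $\cF(f)\ge0$ for every continuous convex $f$, with equality only if $f\in\R_{\ge0}f_\Gamma+\R$.}

\pf{Proof}
Let $\bar f(p)$ be the average of $f(p,\cdot)$ over $Q$, and let $F$ be the restriction of $\bar f$ to lattice points. The function $\tilde F-\bar f$ is nonnegative, and concave on each alcove. Let $J$ be its integral. The points $p$ and $p+e_i+e_j$ lie in one alcove, and at their midpoint $\tilde F-\bar f\ge-\frac12\partial_{ij}F(p)$ by the convexity of $\bar f$. Integrating over that alcove gives $b(F)\le2gJ$.

For partners $u=(p,q)$ and $u'=(\theta_ip,-q)$, let $\epsilon$ be the sign of $F(p)-F(\theta_ip)$. Put $\mu'(u):=g+g\epsilon/2$ and $\mu'(u'):=g-g\epsilon/2$, and let $\mu':=\mu$ at points without a partner. Then
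$$
2g\max\{f(u),f(u')\}\ge\mu'(u)f(u)+\mu'(u')f(u')+\tfrac g2|f(u)-f(u')|.
$$
Put $S_p:=\sum_q\mu'(p,q)\{f(p,q)-F(p)\}$. Lemma 4.5, applied to $\lambda=\mu'(p,\cdot)/(\kappa\omega(p))$, gives $S_p\ge0$. By (4.1), (4.3) and (4.4),
$$
\cF(f)\ \ge\ \sum_pS_p+\Theta J+2g\Lambda(F)+g\,t^eG(F)+\frac g2\sum|f(u)-f(u')|,
$$
where the last sum runs over pairs of partners. For $\ell\gg1$ we have $\Theta>4g^2\ell^C$ and $t^e\ge2\ell^C$. So $\cF(f)\ge0$ by Lemma 4.2(iii).

Suppose $\cF(f)=0$. Then $F\in\R_{\ge0}F_\Gamma+\R$, $J=0$, all $S_p$ vanish, and $f$ is constant on classes. As $J=0$, each $f(\cdot,q)$ is affine on alcoves. As $S_p=0$, the function $f(p,\cdot)$ is affine for lattice points $p$. Thus $f(p,q)=\tilde F(p)+\alpha(p)\cdot q$, with $\alpha$ affine on alcoves. Over an alcove the Hessian of $f$ is positive semidefinite with zero diagonal blocks, so $\alpha$ is constant. Comparing partners gives $\alpha\cdot q=0$ on every $\phi_i$. Hence $\alpha=0$. \qed

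\section{Proof of Proposition 3.1}

Let $\ell\gg1$. A cycle $\Gamma$ of unit $y>0$ defines the weight $\chi^\Gamma$ on $V_\ell$ which is diagonal with value $f_\Gamma(u)$ on $\zeta^{[u]}H_\ell(\rho(u))$. Write $w_\Gamma:=w_{\chi^\Gamma}$. By convexity $(\chi^\Gamma)_k\ge\chi^{k\Gamma}$, and so
$$
w_\Gamma(k)\ \ge\ \bar w(k):=\tfrac1k\operatorname{mean}(\chi^{k\Gamma}),\leqno{(5.1)}
$$
with equality for $k=1$. By (4.4) and Lemma 4.2(i), $\bar w(k)-\av f_\Gamma$ has the sign of $W(ky)$. It tends to $0$ as $k\to\infty$, since $\rho=\kappa$ at all interior points.

If $\ell$ is bad, take $y>KD$. Then $w_\Gamma(\infty)\ge\av f_\Gamma>w_\Gamma(1)$, so $M_\ell$ is unstable. From now on $\ell$ is good and $\Gamma$ has unit $D$. The letter $\tau$ denotes a cell of $F_\Gamma$.

\pf{Step $1$: equality holds in $(5.1)$}
Let $\mathcal R$ be the graded ring associated with the weights $\chi^{k\Gamma}$ on $\bigoplus_kV_{\ell k}$. It has the same underlying vector space. In it, a product of monomials $\zeta^u$ is replaced by $0$ unless their exponents lie in the cone over a single $\tau\times Q$. It suffices to show that $\mathcal R$ is generated in degree one.

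Let $u=(p,q)$ be a lattice point of $k(\Delta\times Q)$. Then $p$ is in the relative interior of $kD\delta$ for some face $\delta$ of an alcove of $\Delta^D_{n/D}$. So $p$ is a sum of $kD$ vertices of $\delta$, in which each vertex occurs. Since $\delta$ has at most $D$ vertices, we can write $p=p^1+\dots+p^k$ with lattice points $p^j\in D\delta$ and with $p^1$ in the relative interior. Working coordinatewise, write $q=q^1+\dots+q^k$ with lattice points $q^j\in Q$, where $q^1$ lies in the same open face as $q/k$. Put $u^j:=(p^j,q^j)$. Then $\rho(u^1)=\rho(u)$.

A cell containing $p^1$ contains all the $p^j$. By Lemma 4.2(ii), no partner of any $u^j$ lies over that cell. The point $u^1$ has a partner exactly when $u$ does. In that case all the $u^j$ have partners, these add up to the partner of $u$, and the same reasoning applies to them. Hence in $\mathcal R$
$$
\prod_j\zeta^{[u^j]}s_j=\zeta^{[u]}s_1\cdots s_k,\qquad s_1\in H_\ell(\rho(u)),\quad s_2,\dots,s_k\in H_\ell(1).
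$$
These products span $\zeta^{[u]}H_{\ell k}(\rho(u))$, as required. Consequently
$$
w_\Gamma(\infty)=w_\Gamma(1),\qquad w_\Gamma(k)<w_\Gamma(1)\quad\text{for }K<k<\infty.\leqno{(5.2)}
$$

The flat limit of $M$ under $\chi^\Gamma$ is therefore $Z:=\operatorname{Proj}\mathcal R$. Let $X_\tau$ be the product of $E$ and the toric variety of $\tau\times Q$. The ring $\mathcal R$ embeds in the product of the section rings of the $X_\tau$. No class has two members over $\tau$, so the image of $V_\ell$ on $X_\tau$ is the base point free system
$$
V_\tau:=\bigoplus_{u\in\tau\times Q}\zeta^uH_\ell(\rho(u)).
$$
Moreover, $\mathcal R$ contains $\zeta^uH_{\ell k}$ for all $u$ interior to $k(\tau\times Q)$. It follows that $Z$ is reduced, with one component $Z_\tau$ for each $\tau$, and that $X_\tau$ is the normalization of $Z_\tau$. By Lemma 4.2(ii) there are at least two cells. So $\chi^\Gamma$ is not a product weight, and by (5.2), $M_\ell$ is not polystable.

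We record a consequence of Lemma 4.6. Let $f$ be continuous, piecewise linear, and convex on each $\tau\times Q$. Then $f+cf_\Gamma$ is convex for large $c$, and $\cF(f+cf_\Gamma)=\cF(f)$. Thus
$$
\cF(f)\ge0,\quad\text{with equality only if }f\in\R f_\Gamma+\R.\leqno{(5.3)}
$$

\pf{Step $2$: the stabilizer of $Z$ in $G_\ell$ has dimension one}
Its identity component acts on each $X_\tau$ and its polarization. Being linear and connected, it acts trivially on $E$. Since $E$ is complete, it then acts through automorphisms of the polarized toric factor. It preserves $V_\tau$. It also preserves each toric divisor which comes from a facet common to two cells, because such a divisor is a component of the preimage of the other $Z_{\tau'}$.

The infinitesimal automorphisms of the polarized toric factor with these two properties form a space stable under the torus. By Demazure's description (see \cite{Cox}), this space is spanned by diagonal operators given by affine functions of $u$, and by some root operators $\zeta^u\mapsto d(u)\zeta^{u+m}$. Here $d$ is the lattice distance to a facet $\Phi$. The vector $m$ lowers $d$ by $1$ and lowers the distance to no other facet.

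We claim that no root operator occurs. It moves the divisor of $\Phi$, so $\Phi$ is not common to two cells. Iterating it shows that $\rho(u)\le\rho(u')$ for $u':=u+d(u)m\in\Phi$. There are two cases.
\begin{itemize}
\item $\Phi$ lies over $\partial\Delta$. Take $u=(p,0)$, with $p$ an interior lattice point of $\tau$; one exists since $\tau$ contains an alcove dilated by $D$. Then $\rho(u)=\kappa>\rho(u')$.
\item $\Phi$ comes from a facet of $Q$. Then $m$ is a coordinate vector of $Q$, up to sign. Take $u'\in\Phi$ over one of the vertices $\pm\phi_{0,1}$, and $u:=u'-m$. Then $\rho(u)\ge\kappa/g>g+1\ge\rho(u')$.
\end{itemize}
Both cases are impossible, which proves the claim.

Since $V_\ell$ embeds in $\bigoplus V_\tau$, an element of the Lie algebra of the stabilizer is thus given by a complex function which is constant on classes and affine on each $\tau\times Q$. On real functions of this kind $\cF$ is linear. By (5.3), applied to $\pm f$, they all lie in $\R f_\Gamma+\R$. Conversely, $f_\Gamma$ defines a grading of $\mathcal R$, and hence a one-parameter subgroup preserving $Z$.

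\pf{Step $3$: the Chow form of $Z$ is polystable}
Call the summands $\zeta^{[u]}H_{\ell,j}$ of $V_\ell$ {\it blocks}. Let $\mathbb T\subset G_\ell$ be the maximal torus among those acting by scalars on blocks. Consider a diagonal weight $\psi$ which is constant on each block. On each $\tau\times Q$, let $f$ be the largest convex function such that $f(u)\le\psi$ on every block of $[u]$, for all lattice points $u$. These functions agree on common faces.

The Chow weight is additive over components. By Mumford's multiplicity formula \cite[Theorem 2.9]{Mu}, on $X_\tau$ it depends only on the ideal sheaf on $X_\tau\times\mathbb A^1$ generated by the weighted sections. As each $H_{\ell,j}$ is base point free, this is a monomial ideal pulled back from the toric factor. The toric formula (\cite{KSZ}, \cite{D}) then says that $w_\psi(\infty)$, computed for $Z$, is $\av f$. Hence
$$
w_\psi(1)-w_\psi(\infty)\ \ge\ \cF(f)\Big/\sum_{[u]}\rho(u)\ \ge\ 0.
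$$
By (5.3), equality throughout forces the values of $\psi$ on blocks to be given by an element of $\R f_\Gamma+\R$. The corresponding subgroup then fixes $Z$. So the $\mathbb T$-orbit of the Chow form is closed.

To pass to $G_\ell$ we use Zhang's Chow norm (\cite{Zh}; see also \cite{PS}, \cite{Wa}). Given an orthonormal basis $\{s_a\}$ for a Hermitian metric on $V_\ell$, put
$$
\mathfrak m_{ab}:=\int_Z\frac{s_a\bar s_b}{\sum|s_c|^2}\,\omega_{\mathrm{FS}}^{\dim Z}.
$$
For a traceless Hermitian $\xi$, the logarithm of the Chow norm along $\exp(s\xi)$ is convex in $s$, and strictly so unless $\xi$ preserves $Z$. Its derivative at $0$ is a fixed nonzero multiple of $\operatorname{tr}(\xi\mathfrak m)$. In particular, the Chow form is polystable if $\mathfrak m$ is scalar.

The translations of $E$ which cover $E'[3\ell]$ lift to a finite Heisenberg group acting on $H_\ell$. The $H_{\ell,j}$ are irreducible under it, and the deck transformations show that they are pairwise non-isomorphic. Choose a metric for which the blocks are orthogonal and this group is unitary. The Chow norm attains a minimum on the closed $\mathbb T$-orbit. After rescaling the metric on the blocks, we may assume that it does so at $Z$. Then $\mathfrak m$ has the same trace on all blocks.

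The contribution of $Z_\tau$ to $\mathfrak m$ is supported on the blocks occurring in $V_\tau$. It is invariant under the Heisenberg group and under the compact torus of $X_\tau$. Under their product these blocks are irreducible and pairwise non-isomorphic. By Schur's lemma, $\mathfrak m$ is block diagonal and scalar on each block. Hence $\mathfrak m$ is scalar.

\pf{Step $4$: $(M,L^\ell)$ is Hilbert-stable}
Let $\chi$ be a nonconstant weight with $w_\chi(\infty)\ge w_\chi(1)$. Choose a basis which diagonalizes both $\chi$ and $\chi^\Gamma$, and let $\lambda$ and $\lambda_\Gamma$ be the resulting commuting one-parameter subgroups. The vector $M_\ell$ has a limit under each of them. By (5.2), its limit $v_0$ under $\lambda_\Gamma$ is a nonzero Chow form of a translate of $Z$.

Since the two subgroups commute, $v_0$ has a limit $v_1$ under $\lambda$, and both subgroups fix $v_1$. By Step 3, $v_1$ is in the orbit of $v_0$. By Step 2, $\lambda$ is therefore a rational multiple of $\lambda_\Gamma$. The multiple is positive, since otherwise $\lambda_\Gamma$ would fix $M_\ell$. So $\chi$ is a positive multiple of $\chi^\Gamma$ plus a constant.

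By (5.2), such a $\chi$ satisfies $w_\chi(k)<w_\chi(1)$ for $k\gg1$. Every other nonconstant $\chi$ satisfies this because $w_\chi(\infty)<w_\chi(1)$. Lemma 2.3 makes the bound on $k$ uniform, so $f_{\ell,k}$ is stable for all $k\gg1$. \qed

\section{Proof of Lemma 4.2}

We write $\alpha\lesssim\beta$ if $\alpha\le\ell^{C'}\beta$ for all $\ell\ge2$, with $C'$ independent of $\ell$ and $F$. The constants $C_1,C_2,C_3$ are chosen sufficiently large in turn. We use freely that the number of lattice points, and the values of a fixed polynomial on them, are $\lesssim1$.

In Steps 1 and 2, $F$ is a submodular function on $\Delta^{17}_n$. Let $\nu$ be its signed measure from Proposition 7.1, and put $\langle P\rangle:=\sum_aP(a)\nu(a)$. The polynomials $\Pi_i$ are those of Proposition 7.2. We regard $z$ and $n$ as multiples of the variable $\ell$.

\pf{Step $1$: forcing $\nu$ to be nonnegative and supported on $\cE_\ell$}
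Call $a$ {\it symmetric} if $a_{-i}=a_i$ for all $i$. This means that $\hat a_i+\hat a_{18-i}=2\hat a_9$ for $1\le i\le8$. Put
$$
P_1:=\sum_{i=1}^8\Pi_{1-i}\cdot(\hat a_i-\hat a_{1-i})(\hat a_i+\hat a_{18-i}-2\hat a_9)^2.
$$
Fix $i$, and let $\alpha:=\hat a_i-\hat a_{1-i}$ and $\beta:=\hat a_9-\hat a_{1-i}$, so that $a_0\le\alpha\le\beta\le n$. The coefficient of $\Pi_{1-i}$ is
$$
\alpha(n+\alpha-2\beta)^2=\alpha\,(2\beta-n-\alpha)_+^2+\mathbf 1_{\beta>0}\,\alpha\,(n+\alpha-2\beta)_+^2.
$$
On $\{0,\dots,n\}^2$, the first term is nondecreasing in $\beta$ and vanishes for $\alpha\in\{0,n\}$. The second is nondecreasing in $\alpha$ and vanishes for $\beta\in\{0,n\}$. By Proposition 7.2, $\langle P_1\rangle\ge0$, and $|\nu(a)|\le\langle P_1\rangle$ for every non-symmetric $a$ with $a_0>0$.

Now let $p$ be symmetric with $0<p_0<n$. Consider the set $S(\hat p)$ of Proposition 7.2 for $(i,j)=(0,9)$; here $\hat p_0=0$ and $\hat p_9=(n+p_0)/2$. All its points have $a_0>0$, and its only symmetric point is $p$. Its mass is nonnegative, so the negative part of $\nu(p)$ is $\lesssim\langle P_1\rangle$.

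Choose a nonnegative polynomial $\mathcal Q\in\Z[\ell,a]$ whose zeros on the lattice points are exactly $\cE_\ell$. Forming sums and products of squares of the equations in Definition 2.4 gives one of absolutely bounded degree. Put $P_2:=a_0(n-a_0)\mathcal Q$. The last two paragraphs give
$$
\langle\ell^{C_1}P_1+P_2\rangle\ \ge\sum_{a_0>0,\ a\notin\cE_\ell}|\nu(a)|+\sum_{a\in\cE_\ell}\nu(a)_-.\leqno{(6.1)}
$$

To control the facet $a_0=0$, put
$$
P_3:=(z-a_0)\,\Pi_1\sum_{j=2}^{16}(\hat a_j-\hat a_1)(n-\hat a_j+\hat a_1).
$$
Let $P_3'$ be obtained by replacing $z-a_0$ with $z\mathbf 1_{a_0=0}$. This indicator is a nondecreasing function of $\hat a_{17}-\hat a_1$. By Proposition 7.2, $|\nu(a)|\le\langle P_3'\rangle$ whenever $a_0=0$. The difference $P_3-P_3'$ is supported where $a_0\notin\{0,z\}$, and there $\nu$ is bounded by (6.1). Hence $P_0:=\ell^{2C_1}P_1+\ell^{C_1}P_2+P_3$ satisfies
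$$
\varepsilon:=\sum_{a\notin\cE_\ell}|\nu(a)|+\sum_{a\in\cE_\ell}\nu(a)_-\ \lesssim\ \langle P_0\rangle.\leqno{(6.2)}
$$
The polynomial $P_0$ vanishes on $\cE_\ell$ and at the vertices of the simplex.

\pf{Step $2$: forcing $\nu$ to be a multiple of a cycle}
Let $\sigma$ and $\sigma'$ be the faces with coordinates $\{1,2,3,4\}$ and $\{5,6,7,8\}$, and let $\theta:\sigma\to\sigma'$ shift indices by $4$. Put $G_0:=\sum_{p\in\sigma}|F(p)-F(\theta p)|$. By Proposition 7.1(c), the measures of $F|_\sigma$ and $F|_{\sigma'}$ are the images of $\nu$ under $a\mapsto(a_2,a_3,a_4)$ and $a\mapsto(a_6,a_7,a_8)$, away from the vertices of these faces. On $\cE_\ell$ these are the tail and head maps. Their values there are not vertices, because $a_0$, $c$ and $c'$ are positive.

Let $\nu^+$ be the positive part of $\nu|_{\cE_\ell}$, viewed as a flow on the graph. By Proposition 7.1(a), its divergence has total size $\lesssim\varepsilon+G_0$. A nonnegative flow is a nonnegative combination of cycles and simple paths, in which the coefficients of the paths add up to at most that total size. So there is a nonnegative combination $\nu^\circ$ of cycles with
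$$\sum|\nu-\nu^\circ|\ \lesssim\ \varepsilon+G_0.$$
Put $P_4:=a_0(n-a_0)W(a_2)$ and $P:=\ell^{C_2}P_0+P_4$. By (6.2),
$$
\langle P\rangle+\ell^{C_2}G_0\ \ge\ \varepsilon+G_0+\sum_aP_4(a)\nu^\circ(a).
$$
If $\ell$ is good, every cycle has unit $0\le y\le KD$. So $W(y)\ge0$, with equality only for the cycle $\Gamma$ of unit $D$. Thus for good $\ell$,
$$
\langle P\rangle+\ell^{C_2}G_0\ge0,\quad\text{with equality only if }\nu\in\R_{\ge0}\mathbf 1_\Gamma.\leqno{(6.3)}
$$

\pf{Step $3$: making the coefficients constant on open faces}
Choose an absolute constant $s$ greater than the degree of $P$ in the variables $a$. This is possible because $D,K,T,C_1,C_2$ affect only the coefficients, which are polynomials in $\ell$. Put $D:=17s$.

Since $P$ vanishes at the vertices, Proposition 7.1(a) gives
$$
\langle P\rangle=\sum_pc^0(p)F(p),\qquad c^0(p):=-\!\!\sum_{S\subset1+\supp p}\!\!(-1)^{|S|}P(p-e_S).
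$$
Indeed, $p-e_S$ lies in the simplex and has support containing $S$ exactly when $S\subset1+\supp p$. So $c^0$ is a polynomial on the open face with support $I$. We expand it there as
$$
c^0(p)=\sum_{\mathbf h\in\{1,\dots,s\}^I}c_{I,\mathbf h}(\ell)\prod_{i\in I}\binom{p_i-1}{h_i-1},\qquad c_{I,\mathbf h}\in\Q[\ell].
$$
Divide the coordinates of $\Delta=\Delta^D_n$ into the $17$ groups $\{si,\dots,si+s-1\}$, and let $\pi:\Delta\to\Delta^{17}_n$ sum each group. Give the coefficient $c_{I,\mathbf h}$ to the open face whose support consists of the first $h_i$ indices of each group $i\in I$. Give the coefficient $0$ to all other open faces. The product of binomial coefficients counts the lattice points of that open face over $p$. So the resulting functional $\Lambda_0$ satisfies
$$\Lambda_0(F\circ\pi)=\langle P\rangle.$$

Identify $\Delta^{17}_n$ with the face of $\Delta$ supported on the multiples of $s$. The list $\{\theta_i\}$ will consist of $\theta$ and of all pairs of vertices of $\Delta$ in different groups. For $F$ on $\Delta$ put
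$$
\Lambda_1(F):=\sum_{[v,v']}\Big\{\frac{n-1}2\big(F(v)+F(v')\big)-\sum_{p\in(v,v')}F(p)\Big\},
$$
where $[v,v']$ runs over the edges joining consecutive vertices of one group. Define $\Lambda:=\Lambda_0+\ell^{C_3}\Lambda_1$. Finally put $F_\Gamma:=F^0_\Gamma\circ\pi$, where $F^0_\Gamma$ differs from $\sum_{a\in\Gamma}F_a$ by an affine function and vanishes at the vertices. The functions $F_a$ are defined in Appendix.

\pf{Step $4$: verification}
Clearly $\Lambda(1)=0$, and
$$\Lambda(F_\Gamma)=\sum_{a\in\Gamma}P(a)=\#\Gamma\cdot z(n-z)W(y).$$
This is (i).

For (ii), the formula for $F_a$ and Lemma 2.5 give the assertions on alcoves and on $k\Gamma$. The tails of a cycle are also its heads. So by Proposition 7.1(c), $F^0_\Gamma\circ\theta-F^0_\Gamma$ is affine on $\sigma$, and it is zero since it vanishes at the vertices.

Now take $a\in\Gamma$ with positive coordinates. On a cell of $F^0_\Gamma$ the convex summand $F_a$ is affine, so one index $i$ maximizes $\hat p_i-\hat a_i$ throughout the cell. Since $a_{i-1}>0$, this forces $p_{i-1}>0$ on the cell. So no cell meets two disjoint faces of $\Delta^{17}_n$. The faces $\pi(\sigma_i)$ and $\pi(\sigma_i')$ are disjoint, and (ii) follows.

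For (iii), first let $F$ be submodular on $\Delta$. By Proposition 7.3(a), its restriction $F^0$ to $\Delta^{17}_n$ is submodular, and $F$ is convex on edges. So $\Lambda_1(F)\ge0$, and the oscillation of $F$ on each edge $[v,v']$ above is $\lesssim\Lambda_1(F)+G(F)$. By Proposition 7.3(b),
$$\max|F-F^0\circ\pi|\ \lesssim\ \Lambda_1(F)+G(F).$$
With $\langle P\rangle$ and $G_0$ computed for $F^0$, we obtain
$$
\Lambda(F)+\ell^{C_3}G(F)\ \ge\ \langle P\rangle+\ell^{C_2}G_0+\Lambda_1(F)+G(F).
$$
By (6.3) this is nonnegative. If the left side vanishes, then $F=F^0\circ\pi$, $F$ is constant on the vertices, and $\nu\in\R_{\ge0}\mathbf 1_\Gamma$. Hence $F\in\R_{\ge0}F_\Gamma+\R$.

For arbitrary $F$, Proposition 7.1(b) shows that $F+b(F)\sum_aF_a$ is submodular, where the sum runs over the lattice points of $\Delta$. This replacement changes $\Lambda$ and $G$ by amounts $\lesssim b(F)$. So for large $C$ the inequality in (iii) holds, and it is strict if $b(F)>0$. \qed

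\section{Appendix}

We collect here the facts on submodular functions used in Section 6. These functions are a form of the $L$-convex functions of discrete convex analysis \cite{Mr}. For a lattice point $a\in\Delta^r_n$, define the tropical linear function
$$
F_a(p):=\max_{i\in\Z/r}(\hat p_i-\hat a_i)-\frac1r\sum_{i\in\Z/r}(\hat p_i-\hat a_i).
$$
It is convex, and it is affine if $a$ is a vertex. Let $I(p,a)$ be the set of indices attaining the maximum, and put $e_S:=\sum_{i\in S}e_i$.

\st{Proposition 7.1}
{\em {\rm(a)} Every function $F$ on the lattice points is uniquely the sum of an affine function and $\sum_a\nu(a)F_a$, with $\nu=0$ at the vertices. At the other points
$$\nu(p)=-\sum_{S\subset\supp p}(-1)^{|S|}F(p+e_S).$$

{\rm(b)} $\partial_{ij}F(p)=\nu\{a\,;\ i,j\in I(p,a)\}$.

{\rm(c)} On the face with coordinate set $J$, $F_a$ differs by an affine function from the function $F_{a'}$ of that face. Here $a'$ is obtained by adding each $a_i$, $i\notin J$, to the cyclically next coordinate in $J$.}

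\pf{Proof}
Passing from a lattice point $p$ to $p+e_S$ raises the maximum in $F_a$ by $1$ if $S$ meets $I(p,a)$, and leaves it unchanged otherwise. So the alternating sum in (a), which kills affine functions, takes the value $1$ on $F_a$ if $\supp p\subset I(p,a)$, and $0$ otherwise.

Suppose $\supp p\subset I(p,a)$. Normalize so that $\hat a\ge\hat p$, with equality on $\supp p$. If $j\ge i$ is the first index in $\supp p$, then $\hat p_i\le\hat a_i\le\hat a_j=\hat p_j=\hat p_i$. So $a=p$. This proves the formula and uniqueness, and existence follows by counting dimensions. The first sentence of the proof also gives (b).

For (c), let $j^-<j$ be consecutive in $J$. On the face, $\hat p_i$ is constant for $j^-<i\le j$. So the maximum of $\hat p_i-\hat a_i$ over this range is attained at $i=j^-+1$. \qed

\st{Proposition 7.2}
{\em Let $F$ be submodular. Fix $i<j<i+r$, and normalize $\hat a_i=0$.

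{\rm(a)} For integers $x_h$ $(i<h<i+r)$ with $0<x_j<n$, the set
$$S(x):=\{a\,;\ \hat a_j=x_j,\ \hat a_h\ge x_h\text{ for all }h\}$$
has $\nu(S(x))\ge0$.

{\rm(b)} Let $\varphi:\{0,\dots,n\}^2\to\Z_{\ge0}$ be nondecreasing in the second variable, and zero when the first is $0$ or $n$. Let $i<m<i+r$ with $m\ne j$, and put $\Pi_i:=\prod_{i<h<i+r}(1+\hat a_h-\hat a_i)$. Then
$$\sum_a\varphi(\hat a_j,\hat a_m)\,\Pi_i(a)\,\nu(a)$$
is nonnegative, and is at least $|\nu(p)|$ for every $p$ with $\varphi(\hat p_j,\hat p_m)>0$.}

\pf{Proof}
(a) Partition $S(x)$ according to the least indices $i'\ge i$ and $j'\ge j$ with $a_{i'}>0$ and $a_{j'}>0$. They satisfy $i'<j\le j'<i+r$. Among nondecreasing sequences $\hat a$ with $\hat a_{h+r}=\hat a_h+n$, each part is defined by $\hat a_{i'}=0$, $\hat a_{j'}=x_j$ and lower bounds on the terms. A nonempty part therefore has a least element $\hat p$, and equals $\{a\,;\ i',j'\in I(p,a)\}$. Its mass is $\partial_{i'j'}F(p)\ge0$.

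(b) Taking differences in all variables except $\hat a_j$, we write
$$\varphi\,\Pi_i=\sum_x\epsilon(x)\mathbf 1_{S(x)},$$
where $0\le x_h\le n$, $0<x_j<n$, and
$$
\epsilon(x)=(1+x_j)\{(1+x_m)\varphi(x_j,x_m)-x_m\varphi(x_j,x_m-1)\}\ \ge\ \varphi(x_j,x_m).
$$
So the sum is nonnegative by (a). By inclusion and exclusion, $\nu(p)$ is an alternating sum of the $\nu(S(x))$ with $x_j=\hat p_j$ and $x_h\in\{\hat p_h,\hat p_h+1\}$ for $h\ne j$. Each nonempty one of these sets has $\epsilon(x)\ge1$, which gives the bound. \qed

\st{Proposition 7.3}
{\em Let $F$ be submodular.

{\rm(a)} Its restriction to each face is submodular. In particular it is convex on each edge.

{\rm(b)} If $p_m>0$, then $F(p+e_m)-F(p)$ lies between two values of the same difference on the edge with coordinates $\{m-1,m\}$.}

\pf{Proof}
(a) A move $e_i$ of a face is a succession $e_i,e_{i-1},\dots$ of moves of the simplex, and different $i$ use disjoint sets of moves. By telescoping, each $\partial_{ij}F(p)$ of the face is a sum of such terms for the simplex.

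(b) By submodularity, the difference does not increase when a move $e_j$ with $j\ne m$ is applied to $p$. Such moves lead from the point with $(p_{m-1},p_m)=(n-1,1)$ to $p$, and from $p$ to the vertex with $p_m=n$. \qed

\begin{thebibliography}{99}
\bibitem{BM} D. Bayer and I. Morrison, {\em Standard bases and geometric invariant theory I}, J. Symbolic Comput. 6 (1988), 209--217.
\bibitem{Be} A. S. Besicovitch, {\em On the density of certain sequences of integers}, Math. Ann. 110 (1934), 336--341.
\bibitem{Cox} D. Cox, {\em The homogeneous coordinate ring of a toric variety}, J. Algebraic Geom. 4 (1995), 17--50.
\bibitem{DE} H. Davenport and P. Erd\H os, {\em On sequences of positive integers}, Acta Arith. 2 (1936), 147--151.
\bibitem{D} S. K. Donaldson, {\em Scalar curvature and stability of toric varieties}, J. Differential Geom. 62 (2002), 289--349.
\bibitem{Fo} J. Fogarty, {\em Truncated Hilbert functors}, J. Reine Angew. Math. 234 (1969), 65--88.
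\bibitem{Fd} K. Ford, {\em The distribution of integers with a divisor in a given interval}, Ann. of Math. 168 (2008), 367--433.
\bibitem{HM} D. Hyeon and I. Morrison, {\em Stability of tails and $4$-canonical models}, Math. Res. Lett. 17 (2010), 721--729.
\bibitem{KSZ} M. Kapranov, B. Sturmfels and A. Zelevinsky, {\em Chow polytopes and general resultants}, Duke Math. J. 67 (1992), 189--218.
\bibitem{Ma} T. Mabuchi, {\em Chow-stability and Hilbert-stability in Mumford's geometric invariant theory}, Osaka J. Math. 45 (2008), 833--846.
\bibitem{Mum} D. Mumford, {\em Varieties defined by quadratic equations}, in: Questions on Algebraic Varieties, Cremonese, Rome, 1970, 29--100.
\bibitem{Mu} D. Mumford, {\em Stability of projective varieties}, Enseign. Math. 23 (1977), 39--110.
\bibitem{Mr} K. Murota, {\em Discrete Convex Analysis}, SIAM, Philadelphia, 2003.
\bibitem{Od} Y. Odaka, {\em A generalization of Ross-Thomas' slope theory}, arXiv:0910.1794.
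\bibitem{PS} D. H. Phong and J. Sturm, {\em Stability, energy functionals, and K\"ahler-Einstein metrics}, Comm. Anal. Geom. 11 (2003), 565--597.
\bibitem{Wa} X. Wang, {\em Moment map, Futaki invariant and stability of projective manifolds}, Comm. Anal. Geom. 12 (2004), 1009--1037.
\bibitem{Zh} S. Zhang, {\em Heights and reductions of semi-stable varieties}, Compositio Math. 104 (1996), 77--105.
\end{thebibliography}
\end{document}
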